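\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Lifetime of chaotic synchronization under fast parameter fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long two coupled chaotic oscillators stay synchronized when their parameters fluctuate rapidly. The synchronous attractor is hyperbolic and transversally stable on average, but contains transversally unstable orbits. If the parameters are redrawn $\phi$ times per unit time from a law with tail index $\alpha$, we prove that the lifetime is $\phi^{\theta+o(1)}$, with $\theta=\min\{\kappa/2,\kappa(1-1/\alpha),\alpha-1\}$. Here $\kappa$ is given by the entropies and Lyapunov exponents of the unperturbed system. For Gaussian or uniform fluctuations the root mean square error is $\phi^{-\min(1/2,\kappa/4)+o(1)}$. For analytic systems, any zero mean periodic modulation of frequency $\omega$ gives a lifetime of at least $\omega^{2\kappa-o(1)}$, and modulation in antiphase gives at least $e^{c_0\omega}$. The rate alone therefore does not decide the robustness of synchronization.
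\end{abstract}
\maketitle

\section{Introduction}

Two identical chaotic oscillators can settle on a common trajectory when they are suitably coupled \cite{fy,pc}. In a laboratory their parameters are neither equal nor constant. John, Jijo and Nandakumaran \cite{john} let one parameter of each oscillator be redrawn at a rate $\phi$, or be modulated periodically. From simulations and an informal averaging argument they concluded that synchrony is stable at high rates, and that the distribution or waveform hardly matters. A sequel \cite{john2} fitted the error by a linear function of $1/\phi$.

There are now many rigorous results on fast switching \cite{bbh,sbr,hbb,maia} and on small mismatch \cite{sbn,pereira}. Those known to us concern the linearized equations, or finite times, or a uniformly stable synchronous state. Uniform stability often fails. Unstable orbits inside the attractor then turn small perturbations into large bursts, an effect called bubbling \cite{abs,vho,tirabassi}. Power laws for such bursts have been derived from random walk and diffusion models \cite{pg,ott,vho}. Their exponent is the analogue of Kesten's tail exponent \cite{kesten}. Keller \cite{keller} and Walkden and Withers \cite{ww} identified it rigorously as the zero of a pressure function, for invariant graphs of deterministic skew products with one dimensional fibres.

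Here we find the exact exponent of the lifetime of synchrony in the bubbling regime. We treat the full nonlinear equations, with mutual coupling of any smooth form and a single fluctuating parameter in each oscillator. The result says exactly when the distribution of the fluctuations is irrelevant. We also prove that the periodic modulation of Ref.~\cite{john} gives an exponentially long lifetime, whereas random fluctuations give a polynomial one.

Section II describes the model and states the results. Section III gives examples. Section IV contains the proofs, and Section V our conclusions.

\section{Fluctuating Parameters in a Coupled Pair}

We consider $X_1,X_2\in\mathbb R^d$ obeying
\begin{equation}\label{model}
\begin{split}
\dot X_1&=f(X_1)+\xi_1(t)g(X_1)+H(X_1,X_2),\\
\dot X_2&=f(X_2)+\xi_2(t)g(X_2)+H(X_2,X_1).
\end{split}
\end{equation}
The parameters are $p_i=p_0+\xi_i(t)$. The functions $f,g,H$ are $C^\infty$, and $H(X,X)=0$. Put
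\[
x=(X_1+X_2)/2,\qquad y=(X_1-X_2)/2 .
\]
Let $\Phi_t$ be the flow of $f$. Without fluctuations, an infinitesimal error $y$ is multiplied by the matrix $A_t(x)$, where
\[
\dot A_t=B(\Phi_tx)A_t,\qquad A_0=I,
\]
and $B(x)=Df(x)+(D_1H-D_2H)(x,x)$. We make three assumptions.

(H1) \emph{The flow has a transitive hyperbolic attractor $\Lambda$, without equilibria, whose unstable bundle $E^u$ is one dimensional.}

Write $J_t=\|D\Phi_t|E^u\|$. For an invariant probability $\nu$ on $\Lambda$, let $h(\nu)$ be its entropy and
\[
\chi(\nu)=\int\log J_1\,d\nu,\quad
\lambda(\nu)=\lim_{t\to\infty}\frac1t\int\log\|A_t\|\,d\nu .
\]
Both $h$ and $\lambda$ are upper semicontinuous. Also $h\le\chi$, with equality only for the natural (SRB) measure $\mu$ \cite{br}.

(H2) \emph{We have $\lambda(\mu)<0<\sup_\nu\lambda(\nu)$.} This is the bubbling regime.

(H3) \emph{There is an integer $t_1$ such that, for every $x\in\Lambda$, the vectors}
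\[
G_x(s)=A_{t_1-s}(\Phi_sx)\,g(\Phi_sx),\qquad 0\le s\le t_1,
\]
\emph{span $\mathbb R^d$.} Thus the parameter can excite every direction of the error.

The exponent that governs the problem is
\begin{equation}\label{kappa}
\kappa=\inf\Big\{\frac{\chi(\nu)-h(\nu)}{\lambda(\nu)}:\ \nu\text{ ergodic},\ \lambda(\nu)>0\Big\}.
\end{equation}
It is finite by (H2). It is positive because $\chi-h$ has a positive minimum on the compact set $\{\lambda\ge0\}$.

Fix a small open neighbourhood $\UU$ of $\Lambda$ with $\Phi_t\overline{\UU}\subset\UU$ for $t>0$, such that $\overline\UU$ lies in the basin of $\Lambda$ and (H3) holds on $\overline\UU$. The oscillators start from a common random point, which has a density on $\UU$ and is independent of the fluctuations. Given a threshold $r>0$, the lifetime $T$ and the error $S$ are defined by
\begin{gather*}
T=\inf\{t:\ |y(t)|\ge r\ \text{or}\ x(t)\notin\UU\},\\
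S^2=\frac1T\int_0^T|y|^2dt .
\end{gather*}
The quantity $S$ is an unnormalized version of the similarity function $S(0)$ used in Ref.~\cite{john}.

For random fluctuations, $\phi$ is an integer and each $\xi_i$ is constant on the slots $[j/\phi,(j+1)/\phi)$. All the values are independent copies of a variable $\xi\not\equiv0$ with zero mean and tail index
\[
\alpha=\lim_{s\to\infty}\frac{-\log\PP(|\xi|>s)}{\log s}\in(1,\infty].
\]
Gaussian and bounded laws have $\alpha=\infty$. We write $Q=\phi^{b+o(1)}$ for a random quantity $Q$ if, for every $\eta>0$,
\[
\lim_{r\to0}\ \liminf_{\phi\to\infty}\ \PP(\phi^{b-\eta}\le Q\le\phi^{b+\eta})=1 .
\]

\begin{theorem}\label{random}
Under (H1)--(H3), $T=\phi^{\theta+o(1)}$, where
\begin{equation}\label{theta}
\theta=\min\Big\{\frac\kappa2,\ \kappa\Big(1-\frac1\alpha\Big),\ \alpha-1\Big\}.
\end{equation}
If $\alpha=\infty$, then also $S=\phi^{-\min(1/2,\,\kappa/4)+o(1)}$.
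\end{theorem}

A law therefore has the same lifetime exponent as the Gaussian law if and only if $\alpha\ge\max\{2,1+\kappa/2\}$.

For periodic modulation we take $\xi_i(t)=u_i(\omega t)$. The $u_i$ are continuous and $2\pi$-periodic with zero mean, and $U_i$ denotes the zero mean primitive of $u_i$. Only the initial point is now random.

\begin{theorem}\label{periodic}
Assume (H1) and (H2), and let $f,g,H$ be real analytic. For all $r,\eta>0$ the following hold with probability tending to one as $\omega\to\infty$.

(a) $T\ge\omega^{2\kappa-\eta}$.

(b) If $u_2(\vartheta)=u_1(\vartheta+\pi)$, then $T\ge e^{c_0\omega}$ with a constant $c_0>0$. Moreover, uniformly for $C\log\omega\le t\le e^{c_0\omega}$,
\begin{equation}\label{ripple}
y(t)=\frac{(U_1-U_2)(\omega t)}{2\omega}\,g(x(t))+O(\omega^{-2}).
\end{equation}
\end{theorem}

\section{Examples}

Take the diffusive coupling $H=c(X_2-X_1)$. Then $A_t=e^{-2ct}D\Phi_t$ and $\lambda=\chi-2c$, so (H2) reads
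\[
\chi(\mu)<2c<\max_\nu\chi(\nu).
\]
By strict convexity of the pressure, this window is nonempty as soon as two periodic orbits have different values of $\chi$. In it, $\kappa$ is the positive root of
\[
\sup_\nu\,[h(\nu)+(\kappa-1)\chi(\nu)]=2c\kappa .
\]

All the assumptions can be met by polynomial systems in $\mathbb R^3$. Start from a suspended Plykin attractor \cite{kuz} and change time so that two periodic orbits have different exponents. Approximate the field by a polynomial, which preserves these properties by structural stability, and choose $c$ in the window. Next take finitely many disjoint closed flow boxes such that every long orbit segment in $\Lambda$ crosses one of them. For $x$ in the entrance face of a box set $g(\Phi_sx)=A_s(x)(1,s,s^2)^{\mathsf T}$ inside the box, and extend $g$ smoothly. Then (H3) holds, and it survives a polynomial approximation of $g$.

Suppose, for instance, that $\kappa=1$. Gaussian and uniform fluctuations give the lifetime exponent $1/2$ and the error exponent $-1/4$. A law with $\alpha=3/2$ gives the lifetime exponent $1/3$. The modulation $p_{1,2}=p_0\pm a\sin\omega t$ of Ref.~\cite{john} falls under Theorem~\ref{periodic}(b). For an exponentially long time its error is
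\[
y=-(a/\omega)\cos(\omega t)\,g(x)+O(\omega^{-2}).
\]

The R\"ossler attractor used in Ref.~\cite{john} is not known to satisfy (H1), and we do not claim the theorems for it.

\section{Discussion}

The behaviour above has a simple origin. A perturbation of size $\zeta$ is amplified to order one with probability about $\zeta^\kappa$. Random fluctuations supply perturbations of size about $\phi^{-\min(1/2,1-1/\alpha)}$ all the time, and of size one at the rate $\phi^{1-\alpha}$. Antiphase modulation, in the right coordinates, supplies only exponentially small ones. We now give the proofs. From here on $c$ and $C$ denote positive constants independent of $\phi$ and $\omega$.

\subsection{Arcs near the attractor}

We follow probability distributions carried by short arcs, using the method of standard pairs \cite{dolg}. The error may grow faster than the unstable direction, so the usual cone condition on the slope of an arc is not available. We control a high derivative instead, in the spirit of Ref.~\cite{yomdin}.

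Let $\beta=\sup_{\UU}\|B\|$, so that $e^{-\beta t}|v|\le|A_tv|\le e^{\beta t}|v|$. The set $\hat\Lambda=\{(x,E^u_x):x\in\Lambda\}$ is asymptotically stable for the flow induced on tangent lines. It thus has arbitrarily small compact neighbourhoods $\VV$ that flow into their own interior.

An arc with a probability density is called \emph{regular} if its tangent lines lie in $\VV$, its derivatives of orders $2,\dots,k$ with respect to arclength are bounded by $K_0$, and the logarithm of the density is $K_0$-Lipschitz.

We use the usual graph transform and distortion estimates. There is $\chi_0>0$, and for each $k$ there are $K_0$ and $N_0$, such that for all small $\VV$ and $t\ge N_0$ the map $\Phi_t$ stretches regular arcs by at least $2e^{\chi_0t}$, and the images are regular with the constant $K_0/2$. An arc with larger initial bounds becomes regular after a longer time. We fix $k\ge2$ with $k\chi_0>2\beta$, and enlarge $N_0$ so that
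\begin{equation}\label{k}
e^{\chi_0t}\ge3,\qquad e^{k\chi_0t}\ge16e^{2\beta t}\qquad(t\ge N_0).
\end{equation}

Further constants are chosen in this order: a small length $\ell$, a maximal step duration $N_1$, a large $K$, the neighbourhood $\VV$, and a small $\eps\le1/K$. We call $(\VV,\eps)$ the \emph{tolerance}.

A \emph{standard pair of size $w$} is a regular arc of length in $[\ell,2\ell]$, together with an error $y$, given as a function of arclength, such that
\[
|y|\le w,\qquad|y^{(k)}|\le Kw .
\]
It defines a probability law for $(x,y)$. For every $\iota>0$ we have the interpolation inequality
\begin{equation}\label{interp}
\|y\|_{C^{k-1}}\le\iota\sup|y^{(k)}|+C_{\iota,\ell}\sup|y| .
\end{equation}
In particular $|y'|\le Cw$, which gives the following fact.

$(*)$ If $\sup|y|=w$, then $|y|\ge w/2$ on a subarc whose length is at least a constant $c_*>0$.

Let $\Psi_t$ be the flow of Eq.~(\ref{model}) with $\xi_i=0$. A \emph{step} of duration $t\in[N_0,N_1]$ and defect $\delta\le\eps$ is a map $\Psi^\circ+R$, where $\Psi^\circ$ preserves $\{y=0\}$ and
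\[
\|\Psi^\circ-\Psi_t\|_{C^{k+1}}\le\eps,\qquad\|R\|_{C^k}\le\delta .
\]
The norms are taken on a neighbourhood of $\Lambda\times\{0\}$ that depends only on $N_1$.

\begin{lemma}\label{step}
Let $K$ be large and the tolerance small. Apply a step to a standard pair of size $w\le\eps$, and let $\bar y$ be the new error. Then
\begin{equation}\label{point}
|\bar y-A_t(x)y|\le C\eps|y|+\delta .
\end{equation}
Every piece of the image whose $x$-projection has length in $[\ell,2\ell]$, with its normalized density, is a standard pair of size
\begin{equation}\label{size}
\bar w=\max\{\sup|\bar y|,\ \tfrac12e^{-\beta t}w+\delta\}\le2aw+\delta .
\end{equation}
Here $a$ is the maximum of $\|A_t\|$ on the preimage of the piece.
\end{lemma}

\begin{proof}
In this lemma $C$ is independent of $K$ and of the tolerance. The projection of the image is $CK\eps$-close in $C^k$ to the image of the original arc under $\Phi_t$. For small $\eps$ it is therefore regular, and it is stretched by at least $e^{\chi_0t}$.

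Since $\Psi^\circ$ preserves $\{y=0\}$, we have $\bar y=L(x,y)y+R^y(x,y)$, with $\|L\|_{C^k}\le C$ and $\|L-A_t\|\le C\eps$ on the pair. This gives Eq.~(\ref{point}). As $a\ge e^{-\beta t}$, it also gives the inequality in Eq.~(\ref{size}).

Differentiate $k$ times with respect to the new arclength. Because $Kw\le1$, the curve $(x,y)$ and the change of arclength have $C^k$ norms at most $C$. Hence
\[
|\bar y^{(k)}|\le2e^{\beta t}e^{-k\chi_0t}Kw+C\|y\|_{C^{k-1}}+C\delta .
\]
By Eq.~(\ref{k}) the first term is at most $\frac18e^{-\beta t}Kw$. By Eq.~(\ref{interp}) the second is at most $\frac18e^{-\beta N_1}Kw+C'w$. For large $K$ the sum is at most $K(\frac12e^{-\beta t}w+\delta)\le K\bar w$.
\end{proof}

As the tolerance shrinks, any sequence of regular arcs of length in $[\ell,2\ell]$ has a subsequence converging in $C^1$. The limit lies in $\Lambda$ and is tangent to $E^u$, so it is an arc of a strong unstable manifold. Consequently, estimates that hold with a margin for unstable arcs and times up to $N_1$ carry over to standard pairs and steps. We refer to this as \emph{compactness}.

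\begin{lemma}\label{contract}
Let $0<q<\kappa$ and let $N$ be a large integer. Take $N_1\ge N$ and a small tolerance. Cut the image of a standard pair under a step of duration $N$ into standard pairs, of masses $m_j$ and sizes $\bar w_j$. Then
\[
\sum_jm_j\bar w_j^{\,q}\le\tfrac12w^q+(2\delta)^q .
\]
\end{lemma}

\begin{proof}
Put $P(q)=\sup_\nu(h-\chi+q\lambda)$. The supremum is attained, and ergodic decomposition gives $\chi-h\ge\kappa\lambda$ for every $\nu$. If a maximizer has $\lambda>0$, then $P(q)\le(q-\kappa)\lambda<0$. If it has $\lambda\le0$, then either $h<\chi$, or it equals $\mu$ and $\lambda<0$. In all cases $P(q)<0$.

The subadditive variational principle \cite{cfh} states that $P(q)$ is the limit, as $d_0\downarrow0$, of the exponential growth rate in $N$ of
\[
\sup_{\mathcal E}\sum_{x\in\mathcal E}\|A_N(x)\|^q/J_N(x).
\]
Here $\mathcal E$ runs over the $(N,d_0)$-separated subsets of $\Lambda$ for $\Phi_1$. (Averaging a $\Phi_1$-invariant measure along the flow changes neither its entropy nor its exponents.)

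Consider an unstable arc and the map $\Phi_N$. Let $x_j$ be a point of the preimage of the $j$th piece at which $\|A_N\|$ has its maximum $a_j$. Bounded distortion gives $m_j\le C/J_N(x_j)$. The points with even $j$ are $(N+1,\ell/2)$-separated, and so are those with odd $j$. Thus $\sum m_ja_j^q\le Ce^{NP(q)/2}$, with $C$ independent of $N$.

For large $N$, compactness now gives $\sum m_ja_j^q\le4^{-q}/2$ for standard pairs. Finally, Eq.~(\ref{size}) implies $\bar w_j^{\,q}\le(4a_jw)^q+(2\delta)^q$.
\end{proof}

\subsection{Fluctuations during one step}

For a time interval $I=[t',t'']$ put
\[
\Delta(I)=\max_{i}\sup_{s\in I}\Big|\int_{t'}^s\xi_i\Big| .
\]
Let $\theta(q)$ be the expression (\ref{theta}) with $q$ in place of $\kappa$.

\begin{lemma}\label{noise}
Let $t$ be bounded, $x\in\overline\UU$ and $\Delta=\Delta([0,t])$. If $|y|$ and $\Delta$ are small, the time $t$ map of Eq.~(\ref{model}) differs from $\Psi_t$ by at most $C\Delta$ in $C^k$, and
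\begin{equation}\label{lin}
\begin{split}
y(t)={}&\tfrac12\int_0^tA_{t-s}(\Phi_sx)g(\Phi_sx)(\xi_1-\xi_2)(s)\,ds\\
&+A_t(x)y+O\big((|y|+\Delta)^2\big).
\end{split}
\end{equation}
For random fluctuations and every $q>0$,
\begin{equation}\label{mom}
\EE\min(\Delta,1)^q\le\phi^{-\theta(q)+o(1)} .
\end{equation}
If $1<p\le2$ and $p<\alpha$, then $\EE\Delta^p\le C\phi^{1-p}$.
\end{lemma}

\begin{proof}
Following Ref.~\cite{suss}, write $X_i(s)$ as the image of a new variable under the flow of $g$ for the time $\int_0^s\xi_i$. The new equations depend smoothly on these two integrals and do not contain the $\xi_i$ themselves. So the solution is a smooth function of the initial point and of the integrals, taken with the supremum norm. Taylor's formula gives the first two claims, since the linearized equation is $\dot y=By+\frac12(\xi_1-\xi_2)g$.

The integrals are sums of $O(\phi)$ independent terms $\xi/\phi$. For independent centred variables $Z_j$, the inequalities of Doob, von Bahr--Esseen and Rosenthal \cite{petrov} give
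\[
\EE\max_n\Big|\sum_{j\le n}Z_j\Big|^p\le C\sum\EE|Z_j|^p+C\Big(\sum\EE Z_j^2\Big)^{p/2},
\]
where the last term is omitted if $1<p\le2$. For $p<\alpha$ this yields $\EE\Delta^p\le C\phi^{1-p}$ when $p\le2$, and $\EE\Delta^p\le C\phi^{-p/2}$ when $p\ge2$. Since $\EE\min(\Delta,1)^q\le(\EE\Delta^p)^{\min(q/p,1)}$, Eq.~(\ref{mom}) follows unless $2<\alpha\le q$.

In that case take $2<p<\alpha$ and replace $\xi$ by $\xi'=\xi1_{\{|\xi|\le\phi\}}$. This alters the sequence with probability $O(\phi^{1-p})$. Also $|\EE\xi'|\le C\phi^{1-p}$ and $\EE|\xi'|^q\le C\phi^{q-p}$. The same inequality with exponent $q$ gives the bound $C(\phi^{-q/2}+\phi^{1-p})$. Let $p\to\alpha$.
\end{proof}

\subsection{Persistence of synchrony}

The basin of $\hat\Lambda$ is open. At each point of $\UU$ it contains every line not tangent to the weak stable manifold. Up to an arbitrarily small error in total variation, the law of $x(0)$ is therefore a mixture of uniform laws on a compact family of segments whose tangent lines lie in this basin. This error is sent to zero after $\phi\to\infty$, and we ignore it.

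After a fixed integer time $t_0$ the segments have become long regular arcs. By Lemma~\ref{noise}, with probability tending to one the state then lies on a standard pair $W_0$ of size $w_0=o(1)$.

Divide the later time into blocks of length $N$, with $N$ from Lemma~\ref{contract}. Block $n$ has defect $\delta_n=C\Delta(\text{block }n)$. Cut the image of $W_{n-1}$ into standard pairs. Let $W_n$ be the one that contains the trajectory, and let $w_n$ be its size (\ref{size}). Fix $\eps_1\le\eps$, set $w_n=1$ instead if $\delta_n>\eps_1$, and stop at
\[
\tau=\min\{n:w_n>\eps_1\}.
\]
Let $\mathcal F_n$ be generated by the fluctuations and the pieces chosen up to the end of block $n$. Given $\mathcal F_n$, on $\{n<\tau\}$ the state has the law $W_n$ and is independent of the later fluctuations. Throughout any block $n\le\tau$ with $\delta_n\le\eps_1$, Lemma~\ref{noise} gives
\begin{equation}\label{between}
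x\in\UU,\qquad|y|\le C(w_{n-1}+w_n).
\end{equation}

Put $D_q=\EE\min(\delta_1,1)^q$. Lemma~\ref{contract} gives $\EE(w_{n+1}^q|\mathcal F_n)\le\frac12w_n^q+CD_q$ on $\{n<\tau\}$. Iteration and Markov's inequality give
\begin{gather}
\EE(w_n^q;\,n\le\tau)\le2^{-n}w_0^q+CD_q,\label{drift}\\
\PP(\tau\le n)\le C(w_0^q+nD_q).\label{survive}
\end{gather}
Choose $\eps_1$ much smaller than $r$. Then $T\ge N(\tau-1)$ by Eq.~(\ref{between}). Taking $q$ close to $\kappa$ in Eqs.~(\ref{mom}) and (\ref{survive}), we obtain, for every fixed $r$ and $\eta$,
\begin{equation}\label{lower}
\PP(T\ge\phi^{\theta-\eta})\to1 .
\end{equation}

\subsection{Growth of a burst}

The next lemma bounds the probability of amplification from below. It combines Katok's construction of horseshoes \cite{katok} with cone arguments for matrix products \cite{kalinin,fs}.

\begin{lemma}\label{burst}
Let $\kappa'>\kappa$. There are a point $z\in\Lambda$, an open cone $\CC=-\CC$ not containing $0$, and $s_*\in(0,t_1)$, with $v_*:=G_{\Phi_{-t_1}z}(s_*)\in\CC$, such that the following holds. For every small $\ell$ there is $\rho\in(0,\ell)$, and for large $N_1$ and small tolerance there is $M$, with this property.

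Let a standard pair of size at most $\eps$ have its midpoint within $2\rho$ of $z$, and let $y\in\CC$ and $|y|\ge\zeta$ at all its points. Suppose that
\begin{equation}\label{quiet}
\Delta([j,j+1])\le\min\{(j+1)\zeta,1\}/M
\end{equation}
for $0\le j\le M\log(1/\zeta)$. Then a part of the pair of mass at least $\zeta^{\kappa'}/M$ reaches $|y|\ge\eps/2$ by the time $M\log(1/\zeta)$.
\end{lemma}

\begin{proof}
\emph{The cone.} Choose an ergodic $\nu$ and a small $\iota>0$ such that the quantities $h,\chi,\lambda$ of $\nu$ satisfy $\lambda>4\iota$ and
\begin{equation}\label{choice}
\chi-h+4\iota<\kappa'(\lambda-3\iota).
\end{equation}
Let $\pi_x$ be the projection on the top Oseledets space of $A_t$ along the sum of the other spaces. For small $\iota$ there are measurable Lyapunov norms \cite{bp} with
\begin{gather*}
\|v\|_x=\max\{\|\pi_xv\|_x,\|v-\pi_xv\|_x\},\\
|v|\le\|v\|_x\le Q(x)|v|,\qquad Q(\Phi_{\pm1}x)\le e^\iota Q(x).
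\end{gather*}
In these norms $A_1$ stretches the top space by at least $e^{\lambda-\iota}$, and its complement by at most $e^{\lambda-4\iota}$.

We apply the theorems of Lusin, Egorov and Birkhoff, and the local entropy formula of Brin and Katok \cite{bk}. They give $d_0>0$ and a compact set $\Omega$ of positive measure on which $\pi_x$ is continuous and $Q\le Q_0$. They also ensure that, for all large $n$ and all $x\in\Omega$, we have $J_n(x)\le e^{(\chi+\iota)n}$ and the $(n,d_0)$ Bowen ball at $x$ has measure at most $e^{-(h-\iota)n}$.

Take $z$ in the support of $\nu|_\Omega$. By (H3) we can choose $s_*$ with $\pi_zv_*\ne0$. Define
\[
\CC=\{v:|\pi_zv|>\gamma|v|\},
\]
with $\gamma<1/(4Q_0)$ so small that $v_*\in\CC$.

\emph{Returning subarcs.} Take $\ell$ small and then $\rho\ll\ell$. Until the last part of the proof, $c$ and $C$ do not depend on $\ell,\rho,n$. Let $\Omega'$ be the part of $\Omega$ within $\rho$ of $z$. By Khintchine's recurrence theorem, $\nu(\Omega'\cap\Phi_{-n}\Omega')\ge\nu(\Omega')^2/2$ for arbitrarily large integers $n$. For such $n$, a maximal $(n,d_0)$-separated subset $\mathcal E$ of this intersection has at least $e^{(h-2\iota)n}$ points.

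Consider an unstable arc with midpoint within $2\rho$ of $z$, and let $x\in\mathcal E$. By the local product structure, the arc contains a point $x'$ within $C\rho$ of its midpoint such that $\Phi_{s_x}x'$ lies on the local strong stable manifold of $x$, for some $|s_x|\le C\rho$. Put $t_x=n+s_x$. For large $n$, the point $\Phi_{t_x}x'$ is within $3\rho/2$ of $z$.

Let $I_x$ be the subarc that $\Phi_{t_x}$ maps onto the arc of length $3\ell/2$ centred at that point. For $x''\in I_x$ and $0\le j\le n$,
\begin{equation}\label{shadow}
|\Phi_{j+s_x}x''-\Phi_jx|\le C\ell e^{-c\min(j,n-j)} .
\end{equation}
Here $c$ depends only on the flow, so we may assume $\iota<c$. If $2C\ell<d_0$, the $I_x$ are disjoint. By bounded distortion each has mass at least $1/(CJ_n(x))$. For large $n$ their total mass is thus at least $2e^{-(\chi-h+4\iota)n}$.

\emph{Growth on the subarcs.} We measure vectors along the orbit of $x''$ with the norms and projections along the orbit of $x$. Call $b=\|v-\pi v\|/\|\pi v\|$ the aperture of $v$. If $v\in\CC$ and $\rho$ is small, then $A_{s_x}(x'')v$ has aperture at most $b_0=2Q_0/\gamma$.

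We have $Q(\Phi_jx)\le Q_0e^{\iota\min(j,n-j)}$. By Eq.~(\ref{shadow}), the one step matrices along the two orbits therefore differ by at most $CQ_0\ell$ in the Lyapunov norms. For small $\ell$, one step multiplies the top component of a vector of aperture $b\le b_0$ by at least
\[
e^{\lambda-\iota}-CQ_0\ell b_0\ge e^{\lambda-2\iota},
\]
and the new aperture is at most
\[
e^{-2\iota}b+CQ_0\ell b_0\le\max\{e^{-\iota}b,1\}.
\]
For large $n$ the final aperture is at most $1$. So $\bar v=A_{t_x}(x'')v$ satisfies $|\pi_{\Phi_nx}\bar v|\ge|\bar v|/Q_0$. As $\Phi_nx\in\Omega'$, we get
\begin{equation}\label{cone}
|\pi_z\bar v|\ge3\gamma|\bar v|,\qquad|\bar v|\ge2e^{(\lambda-3\iota)n}|v| .
\end{equation}
Fix such an $n$, with $e^{(\lambda-3\iota)n}\ge2$, and take $N_1\ge n+1$.

\emph{Iteration.} Now use compactness and Eqs.~(\ref{point}) and (\ref{cone}). Take a standard pair of size at most $\eps$, with midpoint within $2\rho$ of $z$ and $y\in\CC$. Suppose the defect is at most $\eps/2$ and at most a small multiple of $\min|y|$. Then the pair has disjoint subarcs, of total mass at least $e^{-(\chi-h+4\iota)n}$, which steps of duration in $[n-1,n+1]$ map onto standard pairs. The new pairs again have midpoints within $2\rho$ of $z$ and $y\in\CC$, and $\min|y|$ has grown by a factor of at least $e^{(\lambda-3\iota)n}$.

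After $i$ such steps $\min|y|\ge2^i\zeta$. By Eq.~(\ref{quiet}) the next defect is at most $C\min\{(i+1)\zeta,1\}/M$. For large $M$ we can thus continue along each branch until its size exceeds $\eps$. This takes at most $\lceil\log(1/\zeta)/((\lambda-3\iota)n)\rceil$ steps. By Eq.~(\ref{choice}) the final pairs have total mass at least $c\zeta^{\kappa'}$. On each of them the second entry of the maximum in Eq.~(\ref{size}) is at most $\eps$, so the size equals $\sup|y|$. Fact $(*)$ completes the proof.
\end{proof}

\subsection{Loss of synchrony}

We prove the upper bound on $T$ in Theorem~\ref{random}.

\emph{The case $\theta=\alpha-1$.} Start at an integer time from any state with $x\in\UU$ and $|y|<r$. By (H3), $|g(\Phi_sx)|\ge c$ on a subinterval of $[0,t_1]$ of length $c$. For each slot in this subinterval consider the event that $|\xi_1|\ge\phi$ there, while $\Delta([0,t_1])\le r$ once this one value is deleted. These events are disjoint, and their total probability is at least $\phi^{1-\alpha-o(1)}$.

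During such a slot $X_1$ follows the flow of $\pm g$, up to an error $O(1/\phi)$, until it has moved a distance $c'>0$ independent of $r$. Meanwhile $X_2$ moves by $O(r)$. For small $r$ the error passes the threshold. Repeating the trial gives $\PP(T\le\phi^{\alpha-1+\eta})\to1$.

\emph{The case $\theta<\alpha-1$.} Take $\eta$ with $\theta+\eta<\alpha-1$. Let $p=2$ if $\alpha>2$, and let $p$ be slightly less than $\alpha$ otherwise. Put $\sigma=\phi^{-(1-1/p)}$, so that $\EE\Delta^p\le C\sigma^p$ on bounded intervals.

We run the chain $W_n$ with some $q<\min(p,\kappa)$ and with the constants of Lemma~\ref{burst}. This time $\eps_1$ is a small multiple of $\eps$, independent of $r$. By Eq.~(\ref{between}), the chain has stopped by the end of any block in which $|y|$ reaches $\eps/2$. From any $W_n$ with $n<\tau$ we make a trial in three stages.

(i) Wait $C\log\phi$ blocks. Since $D_q\le C\sigma^q$, Eq.~(\ref{drift}) shows that, with probability at least $1/2$, either the chain has stopped or its size is at most $C\sigma$. Assume the latter and reset the clock.

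(ii) By transitivity and the local product structure, every unstable arc contains a point with a dense forward orbit. So there is $N_2=N_2(\ell,\rho)$ such that some point in the middle third of any such arc of length in $[\ell,2\ell]$ comes within $\rho/2$ of $z$ at a time $t\in[N_0+t_1,N_2]$. Take $N_1\ge N_2$. By compactness the same holds for our pair, with $\rho$ in place of $\rho/2$ and with $t$ a multiple of $1/\phi$.

Fix a small $\iota'>0$. We say that a \emph{pulse of height $m$} occurs if
\[
\Big|\int_0^s\xi_1-m\psi(s)\Big|+\Big|\int_0^s\xi_2\Big|\le\iota'|m|\quad(0\le s\le t)
\]
for some continuous monotone $\psi$ that rises from $0$ to $1$ within a distance $\iota'$ of the time $t-t_1+s_*$. When $m$ is small, the image at time $t$ contains a standard pair with midpoint within $2\rho$ of $z$ and mass at least $c$. On that pair, Eq.~(\ref{lin}) and an integration by parts give
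\[
y=\tfrac m2\,[v_*+O(\ell)+O(\iota')]+O(\sigma)+O(m^2).
\]
The constant in $O(\ell)$ depends only on $t_1$ and the system, so $\ell$ can be fixed first and $\iota'$ after $N_2$. Hence $y\in\CC$ and $|y|\ge c|m|$ on the whole pair, provided $|m|/\sigma$ is large and $m$ is small.

If $\alpha>2$, take $m=M_1\sigma$ with a large constant $M_1$. By Donsker's theorem and the full support of Wiener measure, the pulse has probability at least $c(M_1)>0$.

If $\alpha\le2$, take a small $\eta'>0$. Ask that one slot in the window has $\sigma^{1-\eta'}\le|\xi_1|/\phi\le\sigma^{1/2}$, and that $\Delta([0,t])\le\iota'\sigma^{1-\eta'}/2$ once this value is deleted. The second condition has probability tending to one, and the events for different slots are disjoint. So a pulse with $\sigma^{1-\eta'}\le|m|\le\sigma^{1/2}$ has probability at least $\phi^{1-\alpha/p-2\eta'-o(1)}$.

(iii) In both cases we may take $\zeta=M_2\sigma$ in Lemma~\ref{burst}, with $M_2$ as large as we wish. The fluctuations after time $t$ are independent of the earlier ones. They violate Eq.~(\ref{quiet}) with probability at most
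\[
C(M/M_2)^p\sum_{j\ge1}j^{-p}+C\sigma^p\log\phi<\tfrac12 .
\]
Otherwise the lemma produces $|y|\ge\eps/2$ with probability at least $c\sigma^{\kappa'}$.

In the present case $\theta=\kappa\min(1/2,1-1/\alpha)$. Choose $\kappa'$ close to $\kappa$ and, if $\alpha\le2$, choose $p$ close to $\alpha$ and $\eta'$ small. Each trial then lasts $O(\log\phi)$ blocks and stops the chain with conditional probability at least $\phi^{-\theta-\eta/2}$. Therefore
\begin{equation}\label{tau}
\PP(t_0+N\tau\le\phi^{\theta+\eta})\to1 .
\end{equation}

The size of a pair only bounds the error from above, so we must still show that the trajectory itself has crossed the threshold. Use Eq.~(\ref{mom}) with a large exponent. As $\theta+\eta<\alpha-1$, with probability tending to one we have $w_0\le r$ and $\delta_n\le r$ for all $n\le\phi^{\theta+\eta}$. On this event $w_{n+1}\le C_1\max(w_n,r)$.

Choose $j_0$ with $2\ell\,3^{-j_0}\le c_*/3$. Put $r_i=2rC_1^{i(j_0+1)}$ for $i\ge0$, and let $n_i$ be the first $n$ with $w_n>r_i$. We use only the indices with $r_{i+1}\le\eps_1$. Their number $i(r)$ tends to infinity as $r\to0$, and for them $n_i+j_0<n_{i+1}\le\tau$.

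Since $r_i/2+r\le r_i$, Eq.~(\ref{size}) shows that $w_{n_i}=\sup|y|$. By $(*)$, $|y|>r$ on a subarc of $W_{n_i}$ of length $c_*$. Given $\mathcal F_{n_i}$ and all later fluctuations, the state lies in the middle third of this subarc with probability at least $c>0$, where $c$ is independent of $r$. When it does, the whole preimage of $W_{n_i+j_0}$ lies in the subarc. This last event belongs to $\mathcal F_{n_i+j_0}$ and implies $T\le t_0+Nn_i$. Conditioning successively on $i$ gives
\begin{equation}\label{cross}
\PP(T>t_0+N\tau)\le(1-c)^{i(r)}+o(1).
\end{equation}
Equations (\ref{lower}), (\ref{tau}) and (\ref{cross}) prove that $T=\phi^{\theta+o(1)}$.

\subsection{The synchronization error}

Let $\alpha=\infty$, so that $\theta=\kappa/2$. We keep the chain of the last subsection, with $q<\min(2,\kappa)$. We may assume that $\phi^{\theta-\eta}\le T\le t_0+N\tau\le\phi^{\theta+\eta}$. By Eq.~(\ref{mom}) we may also assume that all defects up to that time are $o(1)$.

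By Eq.~(\ref{between}),
\[
\int_0^T|y|^2dt\le t_0+C\sum_{n\le\min(\tau,\phi^{\theta+\eta})}w_n^q .
\]
By Eq.~(\ref{drift}) the right side has mean $O(\phi^{\theta+\eta-q/2})$. So $S^2\le\phi^{3\eta-q/2}$ outside an event of vanishing probability. Letting $q\to\min(2,\kappa)$ gives the upper bound.

There are two lower bounds. First, Eq.~(\ref{between}) gives $x(T)\in\UU$, so $|y(T)|=r$. By Lemma~\ref{noise}, $|y|\ge cr$ on $[T-1,T]$. Hence $S^2\ge c^2r^2\phi^{-\kappa/2-\eta}$.

Second, we claim that for small $r$, uniformly in $t\ge t_1$,
\begin{equation}\label{anti}
\PP(t<T,\ |y(t)|<\phi^{-1/2-\eta})\to0 .
\end{equation}
Condition on the state at time $\lfloor t\rfloor-t_1$ and apply Eq.~(\ref{lin}). We may assume $\Delta\le\phi^{-2/5}$. If the initial error exceeds $\phi^{-1/3}$, then $|y(t)|\ge c\phi^{-1/3}$. Otherwise the remainder is $O(\phi^{-2/3})$. The integral is a sum of independent terms whose total covariance is at least $cI/\phi$ by (H3). The Berry--Esseen theorem, applied to one coordinate, gives Eq.~(\ref{anti}).

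By Markov's inequality, with probability tending to one $|y|\ge\phi^{-1/2-\eta}$ on at least half of $[0,\phi^{\theta-\eta}]$. Hence $S^2\ge\phi^{-1-4\eta}/2$. This completes the proof of Theorem~\ref{random}.

\subsection{Periodic modulation}

We use Neishtadt's averaging scheme \cite{neish} and keep track of a symmetry. With $Z=(X_1,X_2)$, write Eq.~(\ref{model}) as
\[
\dot Z=V_0(Z,\omega t),\qquad V_0=F+u_1g_1+u_2g_2,
\]
where $g_1=(g(X_1),0)$ and $g_2=(0,g(X_2))$. This field is holomorphic and bounded on a complex neighbourhood, of some width $b_1$, of $\{(x,x):x\in\overline\UU\}$.

Given $V_j$, let $\bar V_j$ be its mean over the phase and put $R_j=V_j-\bar V_j$. Let $\Theta_j$ be the zero mean primitive of $R_j$ in the phase. The substitution $Z\mapsto Z+\Theta_j(Z,\omega t)/\omega$ produces a field $V_{j+1}$ with
\begin{equation}\label{avg}
\begin{split}
&V_{j+1}-\bar V_j=(I+D\Theta_j/\omega)^{-1}\\
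&\quad\times\big[V_j(Z+\Theta_j/\omega)-V_j(Z)-D\Theta_j\bar V_j/\omega\big].
\end{split}
\end{equation}
Reduce the width of the domain by $b$. As long as $V_j$ stays bounded and $\|R_j\|/(\omega b)$ is small, Cauchy's estimate bounds the right side by $C\|R_j\|/(\omega b)$.

Two steps with $b=b_1/4$ give $R_1=O(\omega^{-1})$ and $V_2-\bar V_1=O(\omega^{-2})$. After that take $b=C_2/\omega$, with $C_2$ so large that $\|V_{j+1}-\bar V_j\|\le\|R_j\|/4$. Then $\|R_{j+1}\|\le\|R_j\|/2$, so the corrections are summable and the fields stay bounded.

After $\lfloor b_1\omega/(4C_2)\rfloor$ further steps we have, on a domain of width at least $b_1/4$, a new variable $Z'$ with
\begin{gather}
\dot Z'=\bar V(Z')+O(e^{-c_1\omega}),\qquad\bar V=\bar V_1+O(\omega^{-2}),\label{normal}\\
Z=Z'+(U_1g_1+U_2g_2)/\omega+O(\omega^{-2}).\label{change}
\end{gather}
By Cauchy's estimate these bounds also hold in $C^{k+1}$ on a real neighbourhood.

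Equation (\ref{avg}) shows that $\bar V_1-F$ is the mean of $(DV_0\Theta_0-D\Theta_0F)/\omega$, up to $O(\omega^{-2})$. This mean vanishes. Indeed $\Theta_0=U_1g_1+U_2g_2$ has zero mean, so does each $u_iU_i$, and $Dg_i\,g_j=0$ for $i\ne j$. Thus $\bar V=F+O(\omega^{-2})$.

Run the chain $W_n$ in the variable $Z'$, with $\eps_1$ much smaller than $r$. Its initial size is $O(1/\omega)$. Each block is a step with $\Psi^\circ=\Psi_N$ and defect $O(\omega^{-2})$. Equation (\ref{survive}) becomes
\[
\PP(\tau\le n)\le C(\omega^{-q}+n\omega^{-2q}).
\]
Since $Z-Z'=O(1/\omega)$, taking $q$ close to $\kappa$ proves part (a).

For part (b), let $\Sigma$ exchange $X_1$ and $X_2$. The hypothesis says that
\[
V_0(\Sigma Z,\vartheta+\pi)=\Sigma V_0(Z,\vartheta).
\]
If $V_j$ has this property, so do $\bar V_j$, $R_j$ and the zero mean primitive $\Theta_j$. By Eq.~(\ref{avg}), so does $V_{j+1}$. Hence $\bar V$ commutes with $\Sigma$, and its flow preserves the diagonal exactly.

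We may therefore take this flow as $\Psi^\circ$, and the defect is only $O(e^{-c_1\omega})$. For $c_0<qc_1$, Eq.~(\ref{survive}) gives $\PP(T\ge e^{c_0\omega})\to1$. By Eq.~(\ref{drift}), the probability that $w_n>\omega^{-2}$ for some $n\le\tau$ with $C_3\log\omega\le n\le e^{c_0\omega}$ is at most
\[
C\omega^{2q}\big(2^{-C_3\log\omega}+e^{(c_0-qc_1)\omega}\big).
\]
This tends to zero for large $C_3$. Equations (\ref{between}) and (\ref{change}) now give Eq.~(\ref{ripple}), and Theorem~\ref{periodic} is proved.

\section{Conclusions}

In the bubbling regime a high fluctuation rate makes the error small, but random fluctuations still end synchrony after a time that is a power of the rate. Equation (\ref{theta}) gives the exponent for every tail index $\alpha>1$. The agreement between Gaussian and uniform fluctuations reported in Ref.~\cite{john} extends, at the level of this exponent, exactly to the laws with $\alpha\ge\max\{2,1+\kappa/2\}$. It does not extend to periodic modulation. Under our assumptions the error exponent for light tailed fluctuations is at most $1/2$, so the $1/\phi$ law proposed in Ref.~\cite{john2} cannot hold asymptotically.

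The mechanisms have precedents in other settings. The value $\kappa/2$ is what random walk models \cite{pg,ott} suggest for additive noise of amplitude $\phi^{-1/2}$. Escape by one large jump is known for heavy tailed noise near a stable equilibrium \cite{ip}. Effective symmetries that survive for very long times occur in rapidly driven quantum systems \cite{ebn,am}. What is added here is the full lifetime law with matching bounds for mutually coupled nonlinear flows, the corresponding law for the error, and the exponential protection of a synchronous state that is not uniformly stable.

Our proofs need a uniformly hyperbolic attractor with one unstable direction, and for periodic modulation they bound the lifetime only from below. The sharpness of Theorem~\ref{periodic} and the extension to attractors of R\"ossler or Lorenz type remain open.

\end{document}
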